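\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\title{The genus of modular pants and flip graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dff}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Pro}[1]{\mathbb{P}_N\left[#1\right]}
\newcommand{\MP}{\mathcal{MP}(\Sigma_g)}
\newcommand{\MF}{\mathcal{MF}(\Sigma_{g,1})}

\begin{document}

\begin{abstract}
Parlier and Petri found the growth rate of the graph genus of the modular pants graph and of the modular flip graph. We give a short proof of their theorem, which treats both graphs at once and rests on an elementary count of the pairings fixed by a permutation. The proof improves the lower constant for the pants graph and corrects the constants for the flip graph.
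\end{abstract}

\maketitle

\section{Introduction}

The pants graph and the flip graph of a surface are combinatorial models for Teichm\"uller space and for the mapping class group. Their quotients by the mapping class group, the modular pants and flip graphs, are finite. The vertices of both quotients can be described by cubic graphs, and the edges by Whitehead moves. Among the properties that have been studied are their diameter \cite{RT}, their spectrum \cite{Li} and their {\it graph genus} $\gamma$, which is our subject.

Let $\MP$ be the modular pants graph of a closed surface of genus $g$, and let $\MF$ be the modular flip graph of a surface of genus $g$ with one marked point. The main theorem of Parlier and Petri \cite[Theorem B]{PP} is that their genera grow like
$$
P_g=\frac{1}{\sqrt{2g-2}}\left(\frac{6g-6}{4e}\right)^{g}
\qquad\text{and}\qquad
F_g=\frac{1}{(4g-2)^{3/2}}\left(\frac{12g-6}{e}\right)^{2g}
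$$
respectively. We prove it in the following form.

\begin{thmA} As $g\to\infty$ we have:
$$
\frac{e}{3\sqrt{\pi}}-o(1)\;\leq\;\frac{\gamma(\MP)}{P_g}\;\leq\;\frac{e^3}{\sqrt{\pi}}+o(1)
$$
and
$$
\frac{e}{72\sqrt{\pi}}-o(1)\;\leq\;\frac{\gamma(\MF)}{F_g}\;\leq\;\frac{e}{24\sqrt{\pi}}+o(1).
$$
\end{thmA}

For the pants graph, the upper constant is that of \cite[Theorem 6.2]{PP} and the lower constant is better by a factor $e^2$. For the flip graph, the constants printed in \cite[Theorem 7.2]{PP} are $e/(18\sqrt\pi)$ and $e/(6\sqrt\pi)$. The second follows from our upper bound. The first is larger than our upper bound, so it cannot hold, and Theorem A is the corrected statement. Remark \ref{rmk_constants} accounts for the difference.

We keep the strategy of \cite{PP}. By Euler's formula it is enough to count edges, and the difficulty is to show that different moves on a typical cubic graph seldom give isomorphic results. In \cite{PP} this is done by adapting a subgraph estimate of Wormald \cite{Wor} to maps that are almost automorphisms. That argument also uses the asymmetry and enumeration of random cubic graphs, the Poisson law for their short cycles, and separate results on random surfaces of prescribed topology. We replace these ingredients by one statement, proved from scratch.

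\begin{thmB} With probability $1-O(N^{-3/2})$, a random cubic graph on $N$ vertices has a set of $3N/2-O(N^{3/4})$ edges, none of them loops, such that the Whitehead moves on these edges (two per edge) give pairwise non-isomorphic graphs.
\end{thmB}

The proof comes from two observations. First, a Whitehead move is a transposition of half-edges. An isomorphism between the results of two moves is therefore an {\it exact} symmetry of the pairing of half-edges, and a direct count shows that it is unlikely to move many vertices. Second, where the graph looks like a tree, comparing distances between four vertices shows that it has to move many. The error probability in Theorem B is much smaller than the probability, of order $1/N$, that a random triangulated surface has a single vertex. So the same theorem handles the flip graph. The only enumerative result we quote is the classical formula of Walsh and Lehman \cite{WL}, which takes the place of the asymptotic formula of Penner \cite{Pen} used in \cite{PP}.

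Summing over potential symmetries according to their cycle structure is the method of Bollob\'as \cite{Bol2}, McKay and Wormald \cite{MW} and Wormald \cite{Wor}. Lemma \ref{lem_sum} is a version of it that only keeps track of the total number of cycles. Approximate symmetries of random regular graphs were studied by Kim, Sudakov and Vu \cite{KSV} and by Feige \cite{Fei}. For {\it labelled} graphs, Li \cite[Proposition 4.1]{Li} observed that moves away from short cycles give distinct results. Our second observation is a robust form of this, and an instance of the familiar fact that a tree is determined by the distances between its leaves.

Section 2 contains the definitions. In Section 3 we prove Theorem B, and in Section 4 we count triangulations. Sections 5 and 6 deduce the two halves of Theorem A.

\section{Preliminaries}

\subsection{The genus of a graph}

The genus $\gamma(G)$ of a finite graph $G$ is the least genus of a closed orientable surface in which $G$ embeds. Loops and parallel edges do not affect it. Accordingly, we write $q$ for the number of unordered pairs of distinct adjacent vertices, and the degree of a vertex of a modular graph will be the number of other vertices adjacent to it.

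\begin{prp}[cf. \cite{BH}]\label{prp_euler} If $G$ is connected and has $p\geq 3$ vertices, then:
$$
\frac q6-\frac p2\;\leq\;\gamma(G)\;\leq\;\frac q2.
$$
\end{prp}

\begin{proof} We may assume that $G$ is simple. The faces of an embedding of minimal genus are discs \cite{You}. Their number $f$ satisfies $1\leq f\leq 2q/3$, and $2\gamma(G)=2-p+q-f$.
\end{proof}

\subsection{The modular pants graph}

Cubic graphs may have loops and multiple edges. Let $\alpha$ be an edge of a cubic graph with distinct ends $u$ and $v$. The four other half-edges at $u$ and $v$ can be split into two pairs in three ways, one of which is given by the graph. The two {\it Whitehead moves} on $\alpha$ reattach these half-edges to $u$ and $v$ according to the two other splittings. A move does not change the vertex set.

\begin{dff} The vertices of $\MP$ are the pants decompositions of $\Sigma_g$ up to homeomorphism. Two of them are adjacent if they have representatives that differ by an elementary move.
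\end{dff}

We use the standard description by dual graphs (see \cite{PP}, \cite{RT}). The vertices of $\MP$ are the isomorphism classes of connected cubic graphs on $2g-2$ vertices, and two distinct classes are adjacent exactly when they are related by a Whitehead move. This graph is connected \cite{HT}.

\subsection{The modular flip graph}

A triangulation of $\Sigma_{g,1}$ has its only vertex at the marked point, so it has $4g-2$ triangles and $6g-3$ arcs. A flip replaces an arc by the other diagonal of the quadrilateral formed by the two adjacent triangles.

\begin{dff} The vertices of $\MF$ are the triangulations of $\Sigma_{g,1}$ up to homeomorphism. Two of them are adjacent if they have representatives that differ by a flip.
\end{dff}

As in \cite{PP}, homeomorphisms may reverse the orientation. This graph is also connected \cite{Hat}. On the dual cubic graph, a flip is one of the two Whitehead moves on the dual edge.

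\section{Random cubic graphs}

We use the configuration model \cite{Bol1}. Let $N$ be even, and divide $3N$ half-edges into $N$ fixed triples, the vertices. Let $\Omega_N$ be the set of pairings of the half-edges, with uniform measure $\mathbb{P}_N$. A pairing $\omega$ defines a cubic graph $\Gamma(\omega)$. The letter $C$ denotes an absolute constant that may change from line to line.

The probability that $\omega$ contains $k$ given disjoint pairs is
\begin{equation}\label{eq_pairs}
\frac{1}{(3N-1)(3N-3)\cdots(3N-2k+1)}\leq\left(\frac 2N\right)^k,
\end{equation}
because the denominator is at least $n(n-1)\cdots(n-k+1)\geq (n/e)^k$, where $n=3N/2$.

Permutations of the half-edges act on $\Omega_N$. Let $W$ be the group of those that map triples to triples. The isomorphisms $\Gamma(\omega)\to\Gamma(\omega')$ are the elements $\varphi\in W$ with $\varphi\omega=\omega'$. By Stirling's formula:
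\begin{equation}\label{eq_mass}
M_N:=\frac{|\Omega_N|}{|W|}=\frac{(3N-1)!!}{6^NN!}\sim\frac{1}{\sqrt{\pi N}}\left(\frac{3N}{4e}\right)^{N/2}.
\end{equation}

\subsection{Pairings fixed by a permutation}

\begin{lem}\label{lem_fix} If a permutation $\sigma$ moves $m$ half-edges and has $c$ non-trivial cycles, then:
$$
\Pro{\sigma\omega=\omega}\leq 2^m\,m^{c/2}\,N^{-m/2}.
$$
\end{lem}

\begin{proof} View $\omega$ as an involution. If $\sigma\omega=\omega$, then $\omega$ commutes with $\sigma$. So it permutes the non-trivial cycles of $\sigma$, and on each of them it is determined by the image of one point. On a cycle that it preserves, it is the half-turn. There are at most $2^c$ choices for the set of preserved cycles. The others form at most $c/2$ couples, with at most $m$ choices for each. This leaves at most $2^cm^{c/2}$ possible restrictions of $\omega$ to the $m$ moved half-edges. Now apply \eqref{eq_pairs} and $c\leq m/2$.
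\end{proof}

Let $W_{a,b}$ be the set of $\varphi\in W$ that move exactly $a$ vertices and permute the half-edges non-trivially at exactly $b$ of the fixed vertices. The next lemma is the main estimate of the paper.

\begin{lem}\label{lem_sum} Let $\tau,\tau'$ both be the identity, in which case we set $t=0$, or both be transpositions, in which case we set $t=2$. If $s=a+b\geq 1$, then:
$$
\sum_{\varphi\in W_{a,b}}\Pro{\varphi\tau\omega=\tau'\omega}\leq C^s\,N^{t-a/4}\,s^{-b/2}.
$$
In particular, for fixed $K\geq 1$, the sum over all $\varphi\in W$ that move at least $K$ vertices is $O(N^{t-K/4})$, uniformly in $\tau$ and $\tau'$.
\end{lem}

\begin{proof} Consider the $\varphi\in W_{a,b}$ that have $k$ non-trivial cycles on the vertices, so that $k\leq a/2$.

To specify such a $\varphi$, choose the $s$ vertices involved, in at most $(eN/s)^s$ ways. Declare each of them to be fixed, the least vertex of a non-trivial cycle, or neither, in at most $3^s$ ways. Choose the images of the $a-k$ vertices of the last kind, in at most $s^{a-k}$ ways. This determines the action on vertices, since each cycle is now known except for the arrow that closes it. Finally choose the action on half-edges, in at most $6^s$ ways. The number of such $\varphi$ is thus at most
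$$
C^s\,N^{a+b}\,s^{-b-k}.
$$

Each of them moves between $3a+2b$ and $3s$ half-edges. It has at most $3k+b$ non-trivial cycles on the half-edges, since at most three lie over each cycle of vertices. Multiplying by a transposition changes the first number by at most $2$ and the second by at most $1$. The event $\varphi\tau\omega=\tau'\omega$ says that $\sigma=\tau'\varphi\tau$ fixes $\omega$, so by Lemma \ref{lem_fix} its probability is at most
$$
2^{7s}\,(7s)^{(3k+b+t)/2}\,N^{-(3a+2b-2t)/2}\leq C^s\,s^{(3k+b)/2}\,N^{t-3a/2-b}.
$$

The product of the two bounds is $C^sN^{t-a/2}s^{(k-b)/2}$. As $s^{k/2}\leq N^{a/4}$, summing over $k$ proves the inequality. For the last statement, bound its right-hand side by $N^t(CN^{-1/4})^a\,C^bb^{-b/2}$ and sum over $a\geq K$ and $b\geq 0$.
\end{proof}

\subsection{Counting cubic graphs}

The first part of the following proposition is \cite[Theorem C]{PP}, where it is attributed to Wormald. The second part is also well known. We include the short proofs.

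\begin{prp}\label{prp_count} The number $I_N$ of isomorphism classes of cubic graphs on $N$ vertices satisfies $I_N\sim e^2M_N$. Moreover, $\Gamma(\omega)$ is connected with probability $1-O(1/N)$.
\end{prp}

\begin{proof} By Burnside's lemma, $I_N/M_N=\sum_{\varphi\in W}\Pro{\varphi\omega=\omega}$. By Lemma \ref{lem_sum}, the $\varphi$ that move a vertex contribute $O(N^{-1/4})$ and $W_{0,b}$ contributes at most $C^bb^{-b/2}$. So we may take the limit for each $b$ separately.

Fix $b$. There are $O(N^b)$ elements of $W_{0,b}$ with a $3$-cycle. They move more than $2b$ half-edges, so they contribute $O(N^{-1/2})$ by Lemma \ref{lem_fix}. The other $3^b\binom Nb$ elements are products of $b$ transpositions. Such an element fixes $\omega$ exactly when its $b$ transposed pairs form $i$ loops and $j$ double edges, with $i+2j=b$. For given $i$ and $j$ this can happen in $b!/(i!\,j!)$ ways, each with probability $\sim(3N)^{-b}$. Hence $I_N/M_N\to\sum_{i,j\geq 0}1/(i!\,j!)=e^2$.

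Components have an even number of vertices. A given set of $2j$ vertices is a union of components with probability $\binom{3N/2}{3j}/\binom{3N}{6j}$, and $\binom{3N}{6j}\geq\binom{3N/2}{3j}\binom{N}{2j}\binom{N/2}{j}$ by Vandermonde's identity. So $\Gamma(\omega)$ is disconnected with probability at most $\sum_{0<j<N/2}\binom{N/2}{j}^{-1}=O(1/N)$.
\end{proof}

\subsection{Telling Whitehead moves apart}

Call an edge {\it tree-like} if the vertices within distance $12$ of its ends induce a tree.

\begin{lem}\label{lem_tree} Let $\Gamma_1$ and $\Gamma_2$ be obtained from a cubic graph $\Gamma$ by two different Whitehead moves, the first on a tree-like edge $\alpha$. Then every isomorphism $\Gamma_1\to\Gamma_2$ moves at least $32$ vertices.
\end{lem}

\begin{proof} Suppose an isomorphism moves fewer. Each of the four branches of the tree around $\alpha$ has $32$ vertices at distance $6$ from $\alpha$, so we can pick one fixed vertex $x_1,\ldots,x_4$ at this distance in each branch. The distances between the $x_i$ are then the same in $\Gamma_1$ and $\Gamma_2$.

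A move on $\alpha$ only reattaches the four branches, and a path of length at most $12$ between two of the $x_i$ stays in the tree. So, before or after such a move, $d(x_i,x_j)\leq 12$ exactly when the two branches are attached to the same end of $\alpha$. Number the branches so that they are split as $12|34$ in $\Gamma$ and as $13|24$ in $\Gamma_1$. In $\Gamma_1$, the distances $d(x_1,x_2)$, $d(x_3,x_4)$ and $d(x_1,x_4)$ all exceed $12$.

If the second move is also on $\alpha$, it gives the splitting $14|23$, and $d(x_1,x_4)\leq 12$ in $\Gamma_2$. If it is on another edge $\beta$, consider the paths of length $12$ in $\Gamma$ from $x_1$ to $x_2$ and from $x_3$ to $x_4$. They are disjoint and $\alpha$ is the only edge joining them. So one of them avoids both ends of $\beta$ and is still a path in $\Gamma_2$. Either way we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B] We take the set of tree-like edges.

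Every Whitehead move takes $\Gamma(\omega)$ to $\Gamma(\tau\omega)$, where $\tau$ transposes two half-edges, one at each end of the edge concerned. Suppose two different moves on tree-like edges give isomorphic graphs. By Lemma \ref{lem_tree}, we then have $\varphi\tau\omega=\tau'\omega$ for some transpositions $\tau,\tau'$ and some $\varphi\in W$ that moves at least $32$ vertices. There are $O(N^4)$ choices of $(\tau,\tau')$, so by Lemma \ref{lem_sum} this has probability
$$
O\left(N^4\cdot N^{2-32/4}\right)=O(N^{-2}).
$$

It remains to count the other edges. Let $Z$ be the number of cycles of length at most $26$, including loops and double edges. An edge that is not tree-like lies within distance $12$ of such a cycle, so there are at most $CZ$ of these edges. The union of two such cycles, distinct or not, has one of boundedly many shapes, with $v$ vertices and $k\geq v$ edges. Each shape can be placed on the half-edges in $O(N^v)$ ways, each present with probability $O(N^{-k})$ by \eqref{eq_pairs}. Thus $\mathbb{E}_N[Z^2]=O(1)$, and Markov's inequality gives $\Pro{Z>N^{3/4}}=O(N^{-3/2})$.
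\end{proof}

\section{Random triangulated surfaces}

Let $N=4g-2$. Fix a cyclic order on each triple, and regard the triple as the sides of an oriented triangle. Gluing sides according to $\omega$ gives an oriented triangulated surface with dual graph $\Gamma(\omega)$. Let $\Omega'_N$ be the set of $\omega$ for which the triangulation has one vertex. The surface is then connected and of genus $g$.

Let $W^+\subset W$ be the subgroup that preserves all the cyclic orders. Let $W'$ be the subgroup that either preserves them all or reverses them all, so that $|W'|=2|W^+|=2\cdot 3^NN!$. The vertices of $\MF$ are the orbits of $W'$ on $\Omega'_N$. We write $J_g$ for their number and set $M'_N=|\Omega'_N|/|W'|$.

\begin{thm}[\cite{WL}, see also \cite{Cha}]\label{thm_wl} Up to orientation preserving homeomorphism, the number of one-vertex triangulations of a closed oriented surface of genus $g$, with one side of one triangle distinguished, is:
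$$
R_g=\frac{2\,(6g-3)!}{12^g\,g!\,(3g-2)!}.
$$
\end{thm}

There are exact formulas for $J_g$ \cite{OL}, but the following is all we need.

\begin{prp}\label{prp_tri} As $g\to\infty$ we have:
$$
J_g\sim M'_N\sim\frac{1}{3\sqrt{\pi}\,N^{3/2}}\left(\frac{3N}{e}\right)^{N/2}
\qquad\text{and}\qquad
\Pro{\Omega'_N}\sim\frac{2}{3N}.
$$
\end{prp}

\begin{proof} If $\varphi\in W^+$ fixes both $\omega\in\Omega'_N$ and a half-edge, then it fixes the partner of that half-edge and the rest of its triple. By connectedness, $\varphi$ is the identity. So $W^+$ acts freely on the pairs consisting of an $\omega\in\Omega'_N$ and a half-edge, and it has $R_g$ orbits. This gives $M'_N=R_g/(6N)$. The asymptotics of $M'_N$ and of $\Pro{\Omega'_N}=2^{1-N}M'_N/M_N$ follow from Stirling's formula and \eqref{eq_mass}.

An element of $W'$ that fixes all three half-edges of a vertex lies in $W^+$. By the above, a non-trivial $\varphi\in W'$ that fixes some $\omega\in\Omega'_N$ therefore lies in some $W_{a,b}$ with $a+b=N$. Burnside's lemma and Lemma \ref{lem_sum} give:
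$$
1\leq\frac{J_g}{M'_N}\leq 1+\frac{(N+1)\,(CN^{-1/4})^N}{\Pro{\Omega'_N}}=1+o(1).\qedhere
$$
\end{proof}

\section{The genus of the modular pants graph}

\begin{proof}[Proof of the first half of Theorem A] Let $N=2g-2$. The graph $\MP$ has $p\leq I_N\sim e^2M_N$ vertices, each of degree at most $3N$.

By Theorem B and Proposition \ref{prp_count}, a proportion $1-o(1)$ of the pairings give a connected graph whose class has degree $(3-o(1))N$ in $\MP$. An orbit contains at most $|W|$ pairings, so there are at least $(1-o(1))M_N$ such classes. Hence:
$$
\left(\frac32-o(1)\right)NM_N\;\leq\;q\;\leq\;\left(\frac{3e^2}{2}+o(1)\right)NM_N.
$$
In particular $p=o(q)$, and Proposition \ref{prp_euler} gives:
$$
\left(\frac14-o(1)\right)NM_N\;\leq\;\gamma(\MP)\;\leq\;\left(\frac{3e^2}{4}+o(1)\right)NM_N.
$$
Finally, $NM_N\sim\frac{4e}{3\sqrt\pi}P_g$ by \eqref{eq_mass}.
\end{proof}

\section{The genus of the modular flip graph}

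\begin{proof}[Proof of the second half of Theorem A] Let $N=4g-2$. The graph $\MF$ has $p=J_g\sim M'_N$ vertices, each of degree at most $3N/2$.

Since $\Pro{\Omega'_N}\sim 2/(3N)$, the conclusion of Theorem B holds for a proportion $1-O(N^{-1/2})$ of $\Omega'_N$. For these $\omega$, there are $(3/2-o(1))N$ flips that give triangulations with pairwise non-isomorphic dual graphs, and so of pairwise different homeomorphism types. An orbit contains at most $|W'|$ pairings, so at least $(1-o(1))M'_N$ vertices have degree $(3/2-o(1))N$. Hence $q\sim\frac34NM'_N$, and Proposition \ref{prp_euler} gives:
$$
\left(\frac18-o(1)\right)NM'_N\;\leq\;\gamma(\MF)\;\leq\;\left(\frac38+o(1)\right)NM'_N.
$$
Finally, $NM'_N\sim\frac{e}{9\sqrt\pi}F_g$ by Proposition \ref{prp_tri}.
\end{proof}

\begin{rmk}\label{rmk_constants} The constants printed in \cite[Theorem 7.2]{PP} are exactly four times ours.

One factor $2$ comes from orientation. The number of triangulations given in \cite[Theorem 4.4]{PP} is asymptotic to $2M'_N$, which is the count up to orientation preserving homeomorphism. For that quotient of the flip graph, our proof with $W^+$ in place of $W'$ gives the constants $e/(36\sqrt\pi)$ and $e/(12\sqrt\pi)$. These are also what the vertex count and the degree $6g-3$ used in \cite{PP} yield in Proposition \ref{prp_euler}, and we claim no more for that quotient.

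The other factor $2$ is what results from taking the sum of the degrees, rather than half of it, as the number of edges. Neither factor affects the growth rate $F_g$.
\end{rmk}

\end{document}
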